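# A Hall–Littlewood extension of the immaculate Littlewood–Richardson rule, and positivity beyond partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Bergeron, Saliola, Serrano and Zabrocki gave a positive rule for the product $\mathfrak S_\alpha\mathfrak S_\lambda$ of immaculate functions when $\lambda$ is a partition. We strengthen it in two ways. First, we prove a $q$-analogue with an explicit statistic on immaculate tableaux. A special case is their 2012 positivity conjecture for noncommutative Hall–Littlewood functions. Second, we give a positive rule for $\mathfrak S_\alpha\mathfrak S_\beta$ whenever $\beta_{j+1}\le\beta_j+1$ for all $j$. This is the largest suffix-closed class of right factors for which positivity holds.

## 1. Introduction

Let $\mathsf{NSym}=\mathbb Z[q]\langle H_1,H_2,\dots\rangle$, with $H_0=1$ and $H_r=0$ for $r<0$. It is dual to $\mathsf{QSym}$ by $\langle H_\alpha,M_\beta\rangle=\delta_{\alpha\beta}$. Write $G^\perp$ for the adjoint of multiplication by $G\in\mathsf{QSym}$. Following [1,2], put
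$$\mathbb B_b=\sum_{i\ge0}(-1)^iH_{b+i}\,e_i^\perp,\qquad \widetilde{\mathbb B}_b=\sum_{i\ge0}q^i\,\mathbb B_{b+i}\,h_i^\perp .$$
The *immaculate functions* and the *noncommutative Hall–Littlewood functions* are
$$\mathfrak S_\beta=\mathbb B_{\beta_1}\cdots\mathbb B_{\beta_m}(1),\qquad \mathcal Q'_\beta=\widetilde{\mathbb B}_{\beta_1}\cdots\widetilde{\mathbb B}_{\beta_m}(1).$$
They lift the Schur and modified Hall–Littlewood functions, and $\mathcal Q'_\beta|_{q=0}=\mathfrak S_\beta$.

Let $\alpha\subseteq\gamma$ be compositions of lengths $\ell\le n$, and put $\alpha_r=0$ for $r>\ell$. An *immaculate tableau* $U$ of shape $\gamma/\alpha$ has $n$ rows, numbered from the top. Row $r$ is a weakly increasing word of $\gamma_r-\alpha_r$ positive integers. The first entries of rows $\ell+1,\dots,n$, called the *leaders*, must strictly increase. We denote them by $p_{\ell+1}<\dots<p_n$, and we put $p_r=1$ for $r\le\ell$.

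Let $\mathrm{Tab}(\alpha,\beta)$ be the set of immaculate tableaux with inner shape $\alpha$ and content $\beta$. Write $\gamma(U)$ for the outer shape.

### Previous results

- For a partition $\lambda$, the product $\mathfrak S_\alpha\mathfrak S_\lambda$ is the sum of $\mathfrak S_{\gamma(U)}$ over the Yamanouchi tableaux in $\mathrm{Tab}(\alpha,\lambda)$. This was announced in [1] and proved in [3, Theorem 7.3].
- For other right factors, signs can occur. Bergeron, Sánchez-Ortega and Zabrocki [4] gave a signed multiplicity-free rule when $\alpha$ has one part. Li [5] proved a translation invariance in $\alpha$, and noted that no general cancellation-free formula is known.
- Allen, Hallam and Mason [6] proved that dual immaculate functions, and their products with Schur functions, expand positively in Young quasisymmetric Schur functions.
- It was conjectured in [2, §4] that for a partition $\lambda$ one has $\mathcal Q'_\lambda=\sum_{U\in\mathrm{Tab}(\varnothing,\lambda)}q^{\mathrm{st}(U)}\mathfrak S_{\gamma(U)}$ for some statistic $\mathrm{st}$. Loehr and Niese [7] studied related $t$-analogues of the immaculate Kostka matrix. I know of no earlier proof of the conjecture.

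### A $q$-analogue

For $\mu\le\nu$ (coordinatewise) in $\mathbb N^m$, define
$$w(\nu/\mu)=\#\{(i,j,k):\ i<j,\quad \mu_j<k\le\nu_j,\quad \mu_i\le k\le\nu_i\}.$$
For a tableau $U$ with $n$ rows, let $\mu^r$ be the content of rows $r,\dots,n$, so that $\mu^{n+1}=0$. Our statistic is
$$w(U)=\sum_{r=1}^n w(\mu^r/\mu^{r+1}).$$

Let $\mathcal L_\beta$ be the quasisymmetric Hall–Littlewood functions of Haglund, Luoto, Mason and van Willigenburg [8], with variables and indices reversed. We define them in (10) below. Let $\{\mathcal N_\beta\}$ be the dual basis of $\mathsf{NSym}$.

**Theorem A.** *For all compositions $\alpha$ and $\beta$,*
$$\mathfrak S_\alpha\,\mathcal N_\beta=\sum_{U\in\mathrm{Tab}(\alpha,\beta)}q^{w(U)}\,\mathfrak S_{\gamma(U)}.$$
*Moreover, $\mathcal N_\lambda=\mathcal Q'_\lambda$ for every partition $\lambda$.*

The theorem has the following special cases.

- For $\alpha=\varnothing$ and $\beta=\lambda$, it proves the conjecture of [2], with $\mathrm{st}=w$.
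- For $\beta=\lambda$ and $q=0$, it is a positive rule for $\mathfrak S_\alpha\mathfrak S_\lambda$.
- For $\alpha=\varnothing$, it says dually that dual immaculate functions are $\mathbb N[q]$-combinations of the $\mathcal L_\beta$. At $q=0$ the $\mathcal L_\beta$ are the Young quasisymmetric Schur functions, so this is a $q$-analogue of the main theorem of [6].

For example, the eight tableaux of content $(2,2,1)$ are listed below, with bars separating rows.
$$\begin{array}{c|cccccccc}U&11|22|3&11|223&112|2|3&113|22&112|23&1122|3&1123|2&11223\\\hline w(U)&0&1&1&1&2&2&3&4\end{array}$$
Thus
$$\mathcal Q'_{221}=\mathfrak S_{221}+q\mathfrak S_{23}+q\mathfrak S_{311}+(q+q^2)\mathfrak S_{32}+(q^2+q^3)\mathfrak S_{41}+q^4\mathfrak S_5 .$$

### Positivity beyond partitions

Call a composition $\beta=(\beta_1,\dots,\beta_m)$ *gentle* if $\beta_{j+1}\le\beta_j+1$ for all $j<m$. Cut $\{1,\dots,m\}$ into *runs*, the maximal intervals along which $\beta$ rises by exactly $1$ at each step. Call an index *forced* unless it is the first index of a run of odd length.

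For $U\in\mathrm{Tab}(\alpha,\beta)$, let $N_j(r)$ be the number of entries $j$ in rows $1,\dots,r$. Call $U$ *admissible* if

1. every forced index is a leader of $U$, and
2. $N_{j+1}(r)\le N_j(r-1)$ for every row $r$ and every $j\ge p_r$.

**Theorem B.** *(i) If $\beta$ is gentle, then for every composition $\alpha$,*
$$\mathfrak S_\alpha\mathfrak S_\beta=\sum_{U\in\mathrm{Tab}(\alpha,\beta)\ \mathrm{admissible}}\mathfrak S_{\gamma(U)}.$$
*(ii) Fix any nonempty $\alpha$. Then $\beta$ is gentle if and only if $\mathfrak S_\alpha\mathfrak S_{(\beta_j,\dots,\beta_m)}$ has nonnegative immaculate coefficients for every $j$.*

For a partition $\beta$, no index is forced. The inequality in condition 2 is also automatic for $j<p_r$, since then $N_j(r-1)=\beta_j\ge\beta_{j+1}$. So admissible means Yamanouchi, and we recover the rule of [1,3] exactly.

There are exponentially many gentle compositions of $N$, since every composition with parts in $\{1,2\}$ is gentle. There are only $e^{O(\sqrt N)}$ partitions of $N$.

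Theorem B does not classify individual positive products. For instance, $(1,1,3)$ is not gentle, yet $\mathfrak S_1\mathfrak S_{113}=\mathfrak S_{1113}+\mathfrak S_{213}+\mathfrak S_{222}$.

## 2. Reduction to polynomials

Let $\mathfrak S^*_{\gamma/\alpha}\in\mathsf{QSym}$ be the sum of $x^{\mathrm{content}(U)}$ over immaculate tableaux of shape $\gamma/\alpha$. It is $0$ if $\alpha\not\subseteq\gamma$.

The right Pieri rule [2, Theorem 3.5] states that $\mathfrak S_\alpha H_s=\sum\mathfrak S_\gamma$, summed over $\gamma\supseteq\alpha$ with $s$ more cells and at most one more row. Iterating it proves the following for $F=H_\beta$, and hence for all $F\in\mathsf{NSym}$:
$$[\mathfrak S_\gamma]\ \mathfrak S_\alpha F=\langle F,\mathfrak S^*_{\gamma/\alpha}\rangle. \tag{1}$$

Fix $m$. Put $X_p=(x_p,\dots,x_m)$, $H(x)=\sum_rH_rx^r$, and
$$\Delta_q=\prod_{1\le i<j\le m}\frac{1-x_j/x_i}{1-qx_j/x_i},$$
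expanded in powers of $q$.

The operator $G^\perp$ multiplies $H(x_2)\cdots H(x_m)=\sum_\eta M_\eta(X_2)H_\eta$ by $G(X_2)$. Hence $\sum_b x_1^b\widetilde{\mathbb B}_b$ multiplies this series on the left by $H(x_1)\prod_{j>1}\frac{1-x_j/x_1}{1-qx_j/x_1}$. By induction, $\mathcal Q'_\beta=[x^\beta]\,\Delta_qH(x_1)\cdots H(x_m)$ for $\beta$ of length $m$. Equivalently,
$$\langle\mathcal Q'_\beta,G\rangle=[x^\beta]\ \Delta_q\,G(X_1)\qquad(G\in\mathsf{QSym}). \tag{2}$$

Grouping tableaux by their set of leaders $I=\{p_{\ell+1}<\dots<p_n\}\subseteq\{1,\dots,m\}$ gives
$$\mathfrak S^*_{\gamma/\alpha}(X_1)=\sum_I f_I,\qquad f_I=\prod_{r\le\ell}h_{\gamma_r-\alpha_r}(X_1)\prod_{r>\ell}x_{p_r}h_{\gamma_r-1}(X_{p_r}). \tag{3}$$
We will also use the identity
$$x_ph_{a-1}(X_p)=h_a(X_p)-h_a(X_{p+1})\qquad(a\ge1). \tag{4}$$

## 3. Nonsymmetric Hall–Littlewood polynomials

The tools of this section are known in substance. Lemma 2 is a case of the orthogonality of these polynomials. Proposition 3 is the one-variable case of their connection with LLT polynomials [9,10], which Du, Jin and Lin [11] recently used to multiply them by Hall–Littlewood polynomials. We give direct proofs in our conventions.

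Work in $\mathbb Z[q^{\pm1}][x_1^{\pm1},\dots,x_m^{\pm1}]$. Let $s_i$ exchange positions $i$ and $i+1$, and let $\varepsilon_k$ be the $k$th unit vector. The Demazure–Lusztig operators are
$$T_if=qf+(x_i-qx_{i+1})\frac{s_if-f}{x_i-x_{i+1}}.$$
They satisfy the braid relations and the standard identities
$$(T_i-q)(T_i+1)=0,\qquad T_ix_{i+1}T_i=qx_i .$$
Also, $T_i$ commutes with multiplication by $s_i$-invariant polynomials, and $T_if=qf$ if and only if $s_if=f$.

For $\mu\in\mathbb Z^m$, put $E_\mu=x^\mu$ if $\mu$ is weakly increasing, and $E_{s_i\mu}=T_iE_\mu$ if $\mu_i<\mu_{i+1}$. The braid relations make this well defined.

Each $E_\mu$ is $x^\mu$ plus a $\mathbb Z[q]$-combination of monomials whose sorted exponents are strictly lower in dominance order. So the $E_\mu$ form a basis, and those with $\mu\in\mathbb N^m$ form a basis of the polynomials. We have
$$T_iE_\mu=\begin{cases}E_{s_i\mu}&\mu_i<\mu_{i+1},\\ qE_\mu&\mu_i=\mu_{i+1},\\ (q-1)E_\mu+qE_{s_i\mu}&\mu_i>\mu_{i+1}.\end{cases} \tag{5}$$
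Let $c_\mu(f)$ be the coefficient of $E_\mu$ in $f$. By (5),
$$c_\mu\circ T_i=q\,c_{s_i\mu}\qquad\text{if }\mu_i\le\mu_{i+1}. \tag{6}$$
Put $\pi=T_1\cdots T_{m-1}x_m$. Then
$$q^{m-k}x_k=T_k\cdots T_{m-1}x_mT_{m-1}\cdots T_k=T_{k-1}^{-1}\cdots T_1^{-1}\,\pi\,T_{m-1}\cdots T_k. \tag{7}$$
For a vector $\mu$, write $\pi\mu=(\mu_m+1,\mu_1,\dots,\mu_{m-1})$ and $d(\mu)=\#\{i:\mu_i>\mu_m\}$.

**Lemma 1.** $\pi E_\mu=q^{d(\mu)}E_{\pi\mu}$.

*Proof.* The braid relations give $\pi T_i=T_{i+1}\pi$ for $i\le m-2$. So we may assume $\mu_1\le\dots\le\mu_{m-1}$.

Put $p=m-1-d(\mu)$ and $\eta=(\mu_1,\dots,\mu_p,\mu_m,\mu_{p+1},\dots,\mu_{m-1})$. Both $\eta$ and $\eta+\varepsilon_{p+1}$ are weakly increasing, and $E_\mu=T_{m-1}\cdots T_{p+1}x^\eta$. By (7),
$$\pi E_\mu=q^{d(\mu)}\,T_1\cdots T_p\,x^{\eta+\varepsilon_{p+1}}=q^{d(\mu)}E_{\pi\mu}.\qquad\square$$

**Lemma 2.** *If $\lambda\in\mathbb N^m$ is weakly decreasing, then $c_\lambda(f)=[x^\lambda]\,\Delta_qf$.*

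*Proof.* First take $\lambda=0$, and put $\phi(f)=[x^0]\Delta_qf$. Write $\Delta_q=\frac{x_i-x_{i+1}}{x_i-qx_{i+1}}\Delta'$, where $\Delta'$ is $s_i$-invariant. Then $\Delta_q(T_if-qf)=\Delta'(s_if-f)$ has constant term $0$. Thus $\phi\circ T_i=q\phi$.

Every exponent vector $\eta$ occurring in $\Delta_q$ has $|\eta|=0$ and $\eta_1\le0$. A nonzero weakly increasing $\mu$ with $|\mu|=0$ has $\mu_1<0$. Hence $\phi(x^\mu)=0$ for every nonzero weakly increasing $\mu$, and so $\phi(E_\mu)=0$ for all $\mu\ne0$. Since $\phi(1)=1$, we get $\phi=c_0$.

Now suppose that $\lambda$ and $\lambda-\varepsilon_k$ are both weakly decreasing. Let $\hat\lambda$ be $\lambda$ with its $k$th entry deleted. By (6) and Lemma 1,
$$\begin{aligned}c_\lambda\circ T_{k-1}^{-1}\cdots T_1^{-1}&=q^{1-k}c_{(\lambda_k,\hat\lambda)},\\ c_{(\lambda_k,\hat\lambda)}\circ\pi&=q^{k-1}c_{(\hat\lambda,\lambda_k-1)},\\ c_{(\hat\lambda,\lambda_k-1)}\circ T_{m-1}\cdots T_k&=q^{m-k}c_{\lambda-\varepsilon_k}.\end{aligned}$$
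So (7) gives $c_\lambda(x_kg)=c_{\lambda-\varepsilon_k}(g)$. Removing the cells of $\lambda$ one at a time, we obtain $c_\lambda(f)=c_0(x^{-\lambda}f)=[x^\lambda]\Delta_qf$. $\square$

**Proposition 3.** *For $\mu\in\mathbb N^m$ and $a\ge0$,*
$$h_a(X_1)\,E_\mu=\sum_{\nu\ge\mu,\ |\nu|=|\mu|+a}q^{w(\nu/\mu)}E_\nu .$$

*Proof.* Let $A$ be the linear operator on polynomials that sends $E_\mu$ to the right-hand side.

*Step 1: $A$ commutes with each $T_i$.* This is an instance of Jimbo's quantum Schur–Weyl commutation [12]. For $k\ge1$ and $t\ge0$, define
$$G_{k,t}E_\mu=\sum_S q^{\#\{(i,j)\,:\ i<j,\ j\in S,\ (\mu+\varepsilon_S)_i=k\}}\,E_{\mu+\varepsilon_S}.$$
Here $S$ runs over the $t$-subsets of $\{j:\mu_j=k-1\}$, and $\varepsilon_S=\sum_{j\in S}\varepsilon_j$. Then
$$A=\sum_{t_1+t_2+\cdots=a}\cdots G_{2,t_2}G_{1,t_1}.$$
Indeed, to pass from $\mu$ to $\nu$, stage $k$ must raise exactly the coordinates $j$ with $\mu_j<k\le\nu_j$. After that stage, coordinate $i$ equals $k$ exactly when $\mu_i\le k\le\nu_i$. The total exponent is therefore $w(\nu/\mu)$.

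Summing over the orders in which the elements of $S$ can be raised gives $q^{\binom t2}G_{k,1}^t=[t]_q!\,G_{k,t}$. So it suffices to treat $G=G_{k,1}$:
$$GE_\mu=\sum_{j:\ \mu_j=k-1}q^{\#\{l<j\,:\ \mu_l=k\}}E_{\mu+\varepsilon_j}.$$
A summand with $j\notin\{i,i+1\}$ commutes with $T_i$ by (5), because its weight is unchanged when $\mu_i$ and $\mu_{i+1}$ are exchanged. The other two summands form the operator for $m=2$, up to a common factor depending only on $\mu_1,\dots,\mu_{i-1}$.

So let $m=2$ and $T=T_1$. By the quadratic relation, it suffices to check $GTE_\mu=TGE_\mu$ when $\mu_1\le\mu_2$.

- If neither entry is $k-1$, both sides vanish.
- If $\mu=(k-1,k-1)$, then $T$ acts by $q$ on both $E_\mu$ and $GE_\mu=E_{(k,k-1)}+E_{(k-1,k)}$.
- If $\mu=(k-1,k)$, both sides equal $qE_{(k,k)}$.
- Otherwise, one entry is $k-1$ and the other is neither $k-1$ nor $k$. Raising the entry $k-1$ has weight $1$ in either position and preserves the strict order of the two entries. So the two sides agree.

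*Step 2: $A$ commutes with $\pi$.* By Lemma 1, we must show that
$$w(\pi\nu/\pi\mu)-w(\nu/\mu)=d(\nu)-d(\mu). \tag{8}$$
Pairs of coordinates not involving the rotated one contribute equally to the two statistics.

For $i<m$, let $C$ be the number of integers in $(\mu_i,\nu_i]\cap(\mu_m,\nu_m]$. Write $\mathbf 1(\cdot)$ for an indicator. The pair $(i,m)$ contributes to $w(\nu/\mu)$ the amount
$$C+\mathbf 1(\mu_m<\mu_i\le\nu_m)=C+\mathbf 1(\mu_i>\mu_m)-\mathbf 1(\mu_i>\nu_m).$$
The corresponding pair $(1,i+1)$ contributes to $w(\pi\nu/\pi\mu)$ the amount
$$C+\mathbf 1(\mu_i\le\nu_m<\nu_i)=C+\mathbf 1(\nu_i>\nu_m)-\mathbf 1(\mu_i>\nu_m).$$
Subtracting and summing over $i$ gives (8).

*Step 3: identification of $A$.* By (7), $A$ commutes with every $x_k$. So $A$ is multiplication by $g=A(1)$. We have $T_ig=A(T_i1)=qg$, so $g$ is symmetric.

By (6), a symmetric polynomial $f$ satisfies $c_\mu(f)=c_{s_i\mu}(f)$. It therefore suffices to compare $c_\lambda(g)$ and $c_\lambda(h_a)$ for weakly decreasing $\lambda\in\mathbb N^m$ of size $a$. By definition,
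$$c_\lambda(g)=q^{w(\lambda/0)}=q^{\sum_j(j-1)\lambda_j}.$$
By Lemma 2 and homogeneity, $c_\lambda(h_a)=[x^\lambda]\,\Delta_q\prod_j(1-x_j)^{-1}$. Since $\lambda_1\ge0$,
$$[x_1^{\lambda_1}]\ \frac1{1-x_1}\prod_{j>1}\frac{1-x_j/x_1}{1-qx_j/x_1}=\prod_{j>1}\frac{1-x_j}{1-qx_j}.$$
Extracting $x_1^{\lambda_1}$ thus leaves the same series in the $m-1$ variables $qx_2,\dots,qx_m$. By induction, $c_\lambda(h_a)=q^{\sum_j(j-1)\lambda_j}$. Hence $g=h_a(X_1)$. $\square$

## 4. Proof of Theorem A

We build $\mathfrak S^*_{\gamma/\alpha}$ from the bottom row upward. This order is also used in Grinberg's treatment of Zabrocki's dual creation operators [13] and in the insertion algorithm of [6].

For $\mu'\in\mathbb N^{m-1}$, the definition gives $E_{(0,\mu')}=E_{\mu'}(X_2)$. Also, deleting a coordinate with $\mu_i=\nu_i=0$ does not change $w(\nu/\mu)$, because every counted triple has $k\ge1$.

Suppose that $\mu\in\mathbb N^m$ has $\mu_1=\dots=\mu_p=0$, and let $a\ge1$. Apply Proposition 3 in the variables $X_p$ and in the variables $X_{p+1}$, and subtract. By (4),
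$$x_ph_{a-1}(X_p)\,E_\mu=\sum_\nu q^{w(\nu/\mu)}E_\nu. \tag{9}$$
The sum is over those $\nu\ge\mu$ of size $|\mu|+a$ whose first nonzero coordinate is the $p$th.

Now multiply $1=E_0$ by the factors of $f_I$ in (3), in the order $r=n,n-1,\dots,1$. For $r>\ell$ use (9), which applies because the leaders strictly increase. For $r\le\ell$ use Proposition 3.

The result is a sum over chains $0=\mu^{n+1}\le\mu^n\le\dots\le\mu^1$. In such a chain, $\mu^r-\mu^{r+1}$ has size $\gamma_r-\alpha_r$, and for $r>\ell$ its first nonzero coordinate is the $p_r$th. A row is determined by its content, so these chains correspond exactly to the tableaux with leader set $I$. Summing over $I$ gives
$$\mathfrak S^*_{\gamma/\alpha}(X_1)=\sum_U q^{w(U)}E_{\mathrm{content}(U)},$$
where $U$ runs over immaculate tableaux of shape $\gamma/\alpha$ with entries at most $m$.

For a composition $\beta$, define
$$\mathcal L_\beta(X_1)=\sum_{\mu\in\mathbb N^m,\ \mu^+=\beta}E_\mu, \tag{10}$$
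where $\mu^+$ is $\mu$ with its zeros deleted. After reversing variables and indices, this is the function of [8]; see [11, §§1–2].

Let $K_{\gamma/\alpha,\beta}(q)$ be the sum of $q^{w(U)}$ over tableaux of shape $\gamma/\alpha$ and content $\beta$. Unused letters do not affect $w$, so for every $m$,
$$\mathfrak S^*_{\gamma/\alpha}(X_1)=\sum_\beta K_{\gamma/\alpha,\beta}(q)\,\mathcal L_\beta(X_1). \tag{11}$$

Take $\alpha=\varnothing$. A tableau of shape $\gamma$ and content $\beta$ exists only if $\gamma\ge\beta$ lexicographically. For $\gamma=\beta$ the only tableau has row $r$ filled with $r$, and it has $w=0$. So the matrix $(K_{\gamma,\beta}(q))$ is unitriangular.

Inverting (11) shows that the polynomials (10) are the specializations of a basis $\{\mathcal L_\beta\}$ of $\mathsf{QSym}$. Thus (11) holds in $\mathsf{QSym}$ for every $\alpha$. By (1), the dual basis satisfies
$$[\mathfrak S_\gamma]\ \mathfrak S_\alpha\mathcal N_\beta=\langle\mathcal N_\beta,\mathfrak S^*_{\gamma/\alpha}\rangle=K_{\gamma/\alpha,\beta}(q).$$
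This is the product rule.

Finally, let $\lambda$ be a partition of length $m$. By (2), Lemma 2 and (10),
$$\langle\mathcal Q'_\lambda,\mathcal L_\beta\rangle=c_\lambda\big(\mathcal L_\beta(X_1)\big)=\delta_{\lambda\beta}.$$
Hence $\mathcal Q'_\lambda=\mathcal N_\lambda$. $\blacksquare$

## 5. Proof of Theorem B

Put $\rho=(m-1,\dots,1,0)$ and $V=x^\rho\Delta_0=\prod_{i<j}(x_i-x_j)$. For $\eta\in\mathbb Z^m$, define $\Lambda_\eta(f)=[x^{\eta+\rho}]\,Vf$. For $\beta$ of length $m$, equations (1)–(3) at $q=0$ give
$$[\mathfrak S_\gamma]\ \mathfrak S_\alpha\mathfrak S_\beta=\sum_I\Lambda_\beta(f_I). \tag{12}$$
The proof in [3] cancels terms while keeping the first column fixed. Here we must also cancel between different first columns.

**Lemma 4.** *Let $1\le p_1\le\dots\le p_n\le m$ and $a_1,\dots,a_n\ge0$. Suppose that $\eta+\rho$ is weakly decreasing. Then $\Lambda_\eta\big(\prod_rh_{a_r}(X_{p_r})\big)$ is the number of chains $0=\eta^0\le\eta^1\le\dots\le\eta^n=\eta$ such that, for every $r$,*
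$$|\eta^r|-|\eta^{r-1}|=a_r,\qquad \eta^r_j=\eta^{r-1}_j\ \ (j<p_r),\qquad \eta^r_{j+1}\le\eta^{r-1}_j\ \ (p_r\le j<m).$$

*Proof.* We induct on $n$. The only weakly decreasing exponent vector in $V$ is $\rho$. So $\Lambda_\eta(1)=\delta_{\eta,0}$, which is the case $n=0$.

For $n\ge1$, put $p=p_n$ and $\kappa=\eta+\rho$. The polynomial $P=V\prod_{r<n}h_{a_r}(X_{p_r})$ is alternating in $X_p$. The classical Pieri rule, written for alternants, gives
$$[x^\kappa]\,P\,h_{a_n}(X_p)=\sum_{\kappa'}[x^{\kappa'}]\,P.$$
The sum is over $\kappa'\le\kappa$ of size $|\kappa|-a_n$ with $\kappa'_j=\kappa_j$ for $j<p$ and $\kappa'_j>\kappa_{j+1}$ for $p\le j<m$. If $\kappa_j=\kappa_{j+1}$ for some $j\ge p$, the identity still holds, since both sides are zero.

Each $\kappa'$ is weakly decreasing. Put $\eta^{n-1}=\kappa'-\rho$ and apply the induction hypothesis. $\square$

**Proof of (i).** Each run contains an even number of forced indices, and they are consecutive. So the forced indices split into disjoint pairs $\{j,j+1\}$ with $\beta_{j+1}=\beta_j+1$. For such a pair, entries $j$ and $j+1$ of $\beta+\rho$ are equal. Hence
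$$\Lambda_\beta(f)=0\quad\text{whenever } s_jf=f. \tag{13}$$

Suppose that $I$ omits a forced index. Let $\{j,j+1\}$ be the first pair not contained in $I$.

If $I$ contains neither index, then $f_I$ is $s_j$-invariant, so it contributes $0$ to (12).

If $I$ contains exactly one of them, match $I$ with $s_jI$. This is an involution because the pairs are disjoint. The products $f_I$ and $f_{s_jI}$ differ only in the factor for one row, say of length $a$, and their other factors are $s_j$-invariant. By (4), the two differing factors sum to
$$x_jh_{a-1}(X_j)+x_{j+1}h_{a-1}(X_{j+1})=h_a(X_j)-h_a(X_{j+2}),$$
which is also $s_j$-invariant. By (13), the two contributions cancel.

So only the sets $I$ containing every forced index remain in (12). For such an $I$, put $\eta=\beta-\varepsilon_I$. We claim that $\eta_{j+1}\le\eta_j+1$ for all $j$, so that $\eta+\rho$ is weakly decreasing. This is clear if $\beta_{j+1}\le\beta_j$. Otherwise $\beta_{j+1}=\beta_j+1$, so $j+1$ is forced and $\eta_{j+1}=\beta_j\le\eta_j+1$.

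Put $a_r=\gamma_r-\alpha_r$ for $r\le\ell$ and $a_r=\gamma_r-1$ for $r>\ell$. Then
$$\Lambda_\beta(f_I)=\Lambda_\eta\Big(\prod_rh_{a_r}(X_{p_r})\Big),$$
and Lemma 4 applies.

Chains satisfying the first two conditions of the lemma correspond bijectively to tableaux of shape $\gamma/\alpha$, content $\beta$ and leader set $I$. Here $\eta^r$ is the content of rows $1,\dots,r$ after the leader cells are removed.

For $j\ge p_r$, no leader in rows $1,\dots,r$ equals $j+1$, and no leader in rows $1,\dots,r-1$ equals $j$. So $\eta^r_{j+1}=N_{j+1}(r)$ and $\eta^{r-1}_j=N_j(r-1)$. The third condition of the lemma is therefore condition 2 of admissibility. This proves (i).

**Proof of (ii).** Suffixes of gentle compositions are gentle, so (i) gives one direction. For the other, it suffices to show that if $\beta_2\ge\beta_1+2$ and $\ell\ge1$, then
$$[\mathfrak S_\gamma]\ \mathfrak S_\alpha\mathfrak S_\beta=-1\quad\text{for}\quad\gamma=(\alpha_1+\beta_1,\alpha_2,\dots,\alpha_\ell,\ \beta_2-1,\ 1,\ \beta_3,\dots,\beta_m).$$

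This $\gamma$ has length $\ell+m$, so the only leader set is $I=\{1,\dots,m\}$. We have
$$f_I=x_1x_2\,h_{\beta_1}(X_1)\,h_{\beta_2-2}(X_1)\prod_{j\ge3}x_jh_{\beta_j-1}(X_j).$$
If $m\ge3$, the last factor is $x_m^{\beta_m}$. The rest of $\Delta_0f_I$ contains no negative power of $x_m$. So extracting $x_m^{\beta_m}$ deletes the last factor and sets $x_m=0$ in the rest. Repeating this reduces us to $m=2$.

With $b=\beta_2-2$, the required coefficient is
$$[x_1^{\beta_1-1}x_2^{b+1}]\ \Big(1-\frac{x_2}{x_1}\Big)h_b\,h_{\beta_1}=[x_1^{\beta_1-1}x_2^{b+1}]\ \Big(x_1^{b}-\frac{x_2^{b+1}}{x_1}\Big)h_{\beta_1}(x_1,x_2).$$
The first term contributes $0$ because $b\ge\beta_1$. The second contributes $-1$. $\blacksquare$
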